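\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Positive mass for the Paneitz-Branson operator]{A short proof of the positive mass theorem for the Paneitz-Branson operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Humbert-Raulot positive mass theorem for the Paneitz-Branson operator. On a conformally flat manifold, the Green's function of this operator differs from a power of the Green's function of the Yamabe operator by a function which is of class $C^4$ across the pole. The mass is the value of this function at the pole, and its sign follows from the definition of the Green's function, with no boundary term, limit or decay estimate.
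\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a closed connected Riemannian manifold of dimension $n$. We write $S_g$ and $\Ric_g$ for its scalar and Ricci curvatures, $E_g=\Ric_g-\frac{S_g}{n}g$, and $\Delta_g=-\dive_g\nabla$. The $Q$-curvature and the Paneitz-Branson operator \cite{paneitz,branson} are
\begin{align*}
Q_g&=\frac{n^2-4}{8n(n-1)^2}S_g^2-\frac{2}{(n-2)^2}|E_g|_g^2+\frac{1}{2(n-1)}\Delta_gS_g,\\
P_gv&=\Delta_g^2v-\dive_g(T_g\,dv)+\frac{n-4}{2}Q_gv,
\end{align*}
where $T_g=\frac{(n-2)^2+4}{2(n-1)(n-2)}S_g\,g-\frac{4}{n-2}\Ric_g$. For $n\geq5$ and $g'=u^{\frac{4}{n-4}}g$, one has the covariance law
\begin{equation}\label{cov}
P_g(uv)=u^{\frac{n+4}{n-4}}P_{g'}v.
\end{equation}
We work under the hypotheses of \cite{HR}. The first four are:

\medskip
\noindent{\bf (a)} $g$ is locally conformally flat;

\noindent{\bf (b)} $n\geq5$;

\noindent{\bf (c)} $(M,g)$ has positive Yamabe invariant;

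\noindent{\bf (d)} $P_g$ is a positive operator.

\medskip
\noindent Fix $p\in M$ and put $M_0=M\setminus\{p\}$. By {\bf (d)}, $P_g$ has a Green's function $G$ with pole $p$. It is integrable on $M$, smooth on $M_0$, and defined by
\begin{equation}\label{green}
v(p)=\int_MG\,P_gv\,dv_g
\end{equation}
for all $v\in C^\infty(M)$. By density, \eqref{green} holds for all $v\in C^4(M)$. The last hypothesis is:

\medskip
\noindent{\bf (e)} $G>0$ on $M_0$.

\medskip
\noindent All five hypotheses are conformally invariant. So we may suppose that a neighborhood $U$ of $p$ is isometric to a Euclidean ball centered at $p=0$, and we write $r=|x|$ on $U$. Let $\kappa=2(n-2)(n-4)\omega_{n-1}$, where $\omega_{n-1}$ is the volume of $\Sph^{n-1}$. On $U$, the operator $P_g$ is the Euclidean bilaplacian, whose fundamental solution is $\kappa^{-1}r^{4-n}$. Hence
\begin{equation}\label{expG}
G=\kappa^{-1}r^{4-n}+A+\alpha,\qquad \alpha\in C^\infty(U),\quad\alpha(p)=0.
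\end{equation}
The constant $A$ is the \emph{mass} of $P_g$ at $p$. Passing to another metric $u^{\frac4{n-4}}g$ which is flat near $p$ divides $A$ by $u(p)^2$, so its sign depends only on the conformal class.

\begin{theorem}[Humbert-Raulot \cite{HR}]\label{main}
Assume {\bf (a)}--{\bf (e)}. Then $A\geq0$. Moreover, $A=0$ if and only if $(M,g)$ is conformally diffeomorphic to the round sphere $\Sph^n$.
\end{theorem}

The case of small Poincar\'e exponent goes back to Qing and Raske \cite{QR}. Humbert and Raulot use the Green's function $\Gamma$ of the Yamabe operator to make $M_0$ scalar flat. They integrate by parts outside a small ball, compute the limits of two boundary integrals, and settle the equality case with the positive mass theorem of Schoen and Yau \cite{SY}. Gursky and Malchiodi \cite{GM} extended this computation to metrics which are not conformally flat, in dimensions $5$, $6$ and $7$.

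The simplest earlier proof we know, and the closest to ours, is due to Hang and Yang \cite[Sections 2, 3 and 6]{HY}; see also \cite[Section 3]{HY2}. It covers the cases of \cite{GM} too, which ours does not. They estimate the Ricci curvature of the scalar flat metric near $p$ to obtain its integrability, and compute $P_g\big(\Gamma^{\frac{n-4}{n-2}}\big)$ as a distribution. They then apply Green's representation to the difference of $\kappa G$ and $\Gamma^{\frac{n-4}{n-2}}$, for which their estimates allow fourth derivatives of size $r^{-3}$. Their equality case uses volume comparison and Kuiper's theorem \cite{kuiper}.

We take the scalar flat metric from \cite{HR}, and the comparison function $\Gamma^{\frac{n-4}{n-2}}$ and the pointwise identity \eqref{Pw} from \cite{HY}. The resulting formula \eqref{mass} is also due to these authors. The new point is Lemma \ref{reg}: \emph{the difference of the two singular functions is of class $C^4$ on all of $M$}. It can therefore be inserted in \eqref{green} as it stands, and all the analysis at the pole in the earlier proofs becomes unnecessary. For the equality case we use a covering argument in the spirit of \cite{kuiper}, which needs neither a positive mass theorem nor volume comparison.

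\section{Proof of Theorem \ref{main}}

The Yamabe operator $L_g=\frac{4(n-1)}{n-2}\Delta_g+S_g$ governs the scalar curvature of conformal metrics: that of $u^{\frac4{n-2}}g$ equals $u^{-\frac{n+2}{n-2}}L_gu$. By {\bf (c)}, $L_g$ is invertible and its Green's function with pole $p$ is positive \cite[Section 6]{LP}. Since $g$ is Euclidean on $U$, a multiple $\Gamma$ of this Green's function satisfies
\begin{equation}\label{expGamma}
\Gamma>0\ \text{ and }\ L_g\Gamma=0\ \text{ on }M_0,\qquad
\Gamma=r^{2-n}+\beta\ \text{ with }\beta\in C^\infty(U).
\end{equation}
On $M_0$, define
$$
W=\Gamma^{\frac{n-4}{n-2}},\qquad
g'=\Gamma^{\frac4{n-2}}g=W^{\frac4{n-4}}g,\qquad
w=\kappa G-W.
$$

\subsection{Regularity of $w$}

\begin{lemma}\label{reg}
The function $w$ extends to a function of class $C^4$ on $M$, with $w(p)=\kappa A$.
\end{lemma}

\begin{proof}
Separating the odd and even terms of the binomial series gives
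$$
(1+t)^{\frac{n-4}{n-2}}=1+t\,\varphi(t^2)+t^2\,\psi(t^2)\qquad(|t|<1),
$$
with $\varphi$ and $\psi$ analytic on $(-1,1)$. Near $p$, take $t=r^{n-2}\beta$. Then $W=r^{4-n}(1+t)^{\frac{n-4}{n-2}}$, so \eqref{expG} yields
$$
w=\kappa A+\kappa\alpha-r^2\beta\,\varphi(t^2)-r^n\beta^2\,\psi(t^2).
$$
The functions $r^2$ and $t^2=(r^2)^{n-2}\beta^2$ are smooth at $p$, and $r^n$ is of class $C^4$ because $n\geq5$. Thus the right-hand side is $C^4$, and it equals $\kappa A$ at $p$.
\end{proof}

\subsection{Computation of $P_gw$}

By \eqref{expGamma}, $g'$ is scalar flat, so $Q_{g'}=-\frac{2}{(n-2)^2}|\Ric_{g'}|_{g'}^2$. We also have $P_gG=0$ on $M_0$ and $P_{g'}1=\frac{n-4}{2}Q_{g'}$. Taking $u=W$ and $v=1$ in \eqref{cov}, we get on $M_0$
\begin{equation}\label{Pw}
P_gw=-P_gW=\frac{n-4}{(n-2)^2}\,W^{\frac{n+4}{n-4}}\,|\Ric_{g'}|_{g'}^2.
\end{equation}

\subsection{Conclusion}\label{conclusion}

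By Lemma \ref{reg}, we may take $v=w$ in \eqref{green}. With \eqref{Pw}, this reads
\begin{equation}\label{mass}
\kappa A=\frac{n-4}{(n-2)^2}\int_{M_0}G\,W^{\frac{n+4}{n-4}}\,|\Ric_{g'}|_{g'}^2\,dv_g.
\end{equation}
By {\bf (e)}, it follows that $A\geq0$, and that $A=0$ if and only if $g'$ is Ricci flat.

For the equality case, identify $\Sph^n$ conformally with $\R^n\cup\{\infty\}$. We use two classical theorems \cite[Chapter 8]{doCarmo}. By the Killing-Hopf theorem, a complete connected flat $n$-manifold has a Riemannian covering by Euclidean $\R^n$. By Liouville's theorem, for $n\geq3$, a conformal immersion of a connected open subset of $\R^n$ into $\Sph^n$ is the restriction of a M\"obius transformation.

Suppose that $A=0$. Then $g'$ is Ricci flat, and its Weyl tensor vanishes by {\bf (a)}, so $g'$ is flat. It is complete, because $g'\sim r^{-4}g$ at $p$. Hence there is a Riemannian covering $\pi:\R^n\to(M_0,g')$. As $U\setminus\{p\}$ is simply connected, $\pi$ has one section over it for each sheet, and distinct sections have disjoint images. Each section $s$ is conformal, so it extends to a M\"obius transformation. We must have $s(p)=\infty$, since otherwise $x=\pi(s(x))$ would converge in $M_0$ as $x\to p$. So the image of every section is a punctured neighborhood of $\infty$. Any two such sets meet, so there is only one sheet. Therefore $\pi^{-1}$, extended by $p\mapsto\infty$, is a bijection from $M$ to $\Sph^n$. It agrees with the M\"obius transformation $s$ on $U$, so it is a conformal diffeomorphism.

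Conversely, let $\Phi:M\to\Sph^n$ be a conformal diffeomorphism. By Liouville's theorem, after composing with a M\"obius transformation, we may assume that $\Phi(x)=x/r^2$ on $U$. Write the pull-back by $\Phi$ of the Euclidean metric as $u^{\frac4{n-2}}g$ on $M_0$. Then $L_gu=0$ on $M_0$ and $u=r^{2-n}$ near $p$. Thus $\Gamma-u$ extends to a smooth element of $\ker L_g=\{0\}$. So $g'$ is flat, and $A=0$ by \eqref{mass}. This proves Theorem \ref{main}. \qed

\begin{remark}
Lemma \ref{reg} also gives the theorem without {\bf (e)}. Insert $\kappa G=W+w$ in \eqref{green} with $v=w$, and use \eqref{Pw} together with $dv_{g'}=W^{\frac{2n}{n-4}}dv_g$. This gives
$$
\kappa^2A=\frac{n-4}{(n-2)^2}\int_{M_0}|\Ric_{g'}|_{g'}^2\,dv_{g'}+\int_Mw\,P_gw\,dv_g.
$$
Since $w\in C^4(M)$, the last term is nonnegative by {\bf (d)}. Hence $A\geq0$, and $A=0$ forces $\Ric_{g'}=0$. The rest of Section \ref{conclusion} is unchanged. This use of {\bf (d)} is analogous to the variational description of the mass of second order operators by Hermann and Humbert \cite{HH}. That {\bf (e)} is redundant was already known by longer arguments: it follows from {\bf (b)}--{\bf (d)} by Gursky, Hang and Lin \cite{GHL} for $n\geq6$, and by Li \cite{Li} for all $n\geq5$.
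\end{remark}

\end{document}
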